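\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Shielded Fluctuators and a Proof of 1/f Noise in a Lattice Coulomb Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that electron hopping in the three dimensional lattice Coulomb glass generates $1/f$ noise in equilibrium. At low temperature $T$, the disorder averaged noise in the number of levels near the Fermi energy is at least $cT^2/\omega$ per site. This holds at every frequency $\omega=\nu e^{-B/T}$ in a band that extends to arbitrarily large $B$. Across the band the spectral exponent is $\alpha=1+O(T\ln(1/T))$. Nothing is assumed about how the glass relaxes, and in the strongly localized limit any number of electrons may hop at once. In that limit Mott's formula gives a Hooge constant that is bounded below independently of $T$.
\end{abstract}
\maketitle

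Resistance fluctuations with a spectrum close to $1/f$ occur in nearly every kind of conductor \cite{Dutta}. They are seen in Coulomb glasses \cite{Voss,Massey}, where localized electrons repel one another at long range and move by hopping \cite{SE}. The puzzle there is that the noise persists far below the rate of the hops that carry the current. Independent two--state fluctuators with a smooth distribution of barriers would explain this \cite{Dutta}. In this paper we prove that the standard lattice model of a Coulomb glass contains such fluctuators, and we deduce a $1/f$ law with an explicit temperature dependence.

The earliest theories relied on isolated traps \cite{Shk80} or pairs of sites \cite{Kozub}, and were later extended to variable range hopping \cite{Shtengel,Shk03}. Shklovski\u{\i} found that trap noise saturates when $\ln(\nu/\omega)$ reaches order $T^{-3/5}$, where $\nu$ is the attempt frequency \cite{Shk03}. Kogan proposed transitions between valleys of the energy landscape \cite{Kogan}, and there is also a mean field treatment \cite{Amir}. Yu traced the noise to fluctuations of the single particle density of states \cite{Yu}. She obtained $\alpha\approx1$ by assuming that these are uncorrelated at different energies and decay like a zero temperature quench, and she left the temperature dependence open. The work closest to ours is that of Burin {\it et al.} \cite{Burin}, who introduced rare bistable chessboard clusters and estimated their number and switching rates. Their estimate treats the surrounding electrons as a static background. It also sets aside the dipole gap \cite{BSE}, which is expected to deplete fluctuators that have a dipole moment as $T\to0$. To our knowledge none of these spectra has been derived from the interacting dynamics without approximation.

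We adopt the idea of a rare bistable cluster. Rare regions also give rigorous bounds on relaxation in short range magnets \cite{Cesi}. The new difficulty is that a Coulomb cluster is coupled to the whole glass, whose state is unknown. We overcome it by constructing clusters whose two ground states {\it and saddle point} have the same multipole moments to high order. The glass is then almost unable to tell these three states apart, which fixes the switching rate to within a constant factor.

We use the model of Refs.~\cite{BSE,Yu} on a cube of $L^3$ lattice sites,
\begin{equation}
H=\sum_i\phi_in_i+\sum_{i>j}\frac{n_in_j}{r_{ij}},\qquad n_i=\pm\tfrac12 .
\label{H}
\end{equation}
Lengths are in units of the lattice constant $a_o$. Energies and $T=1/\beta$ are in units of $e^2/\kappa a_o$. The $\phi_i$ are independent and uniform on $[-A,A]$, with $A\ge4$; the parameters of Ref.~\cite{Yu} give $A\approx4.8$. Configurations have probability $p(n)\propto e^{-\beta H}$, so the Fermi energy is zero and the mean filling is one half. Angular brackets denote thermal averages and a bar denotes the disorder average. We write $\psi_i[n]=\sum_{j\ne i}n_j/r_{ij}$, so that the site energies are $\varepsilon_i=\phi_i+\psi_i[n]$.

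A move displaces $N$ electrons and changes the energy by $\Delta$. Its length is the total distance they travel. Its rate is $\Gamma\min(1,e^{-\beta\Delta})$, where $\Gamma$ is the same for the reverse move. We need only two properties:
\begin{equation}
\sum N\Gamma\le C_\ell\,\nu e^{-\beta\zeta\ell},\qquad
\Gamma\ge c_r\nu(|\Delta|+T)e^{-\beta\zeta r}.
\label{rates}
\end{equation}
The sum is over the moves out of any configuration that alter a given site and have length at least $\ell$. The lower bound is for a single hop of length $r$ with $|\Delta|\le1$. We treat two cases.

In case I, electrons hop one at a time and $\zeta=0$. This covers the phonon assisted rates of Ref.~\cite{Yu} at a fixed localization length $a$, with $e^{-2r/a}$ absorbed into the constants.

In case II, $\zeta=2T/a>0$ is held fixed as $T\to0$, below a small value $\zeta_o(A)$. Any number of electrons may hop together. The first bound in (\ref{rates}) holds if the summed prefactors grow at most exponentially with the length. This is the limit of variable range hopping in which the hopping length is fixed and the Efros--Shklovski\u{\i} exponent, about $1.2\sqrt\zeta/T$, is large.

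Let $\Omega$ be any set of sites in the central cube of side $L/2$. Let $X$ be the number of sites in $\Omega$ with $|\varepsilon_i|<\varepsilon_o$. Its spectral density $S(\omega)$ is twice the Fourier transform of its autocorrelation function. Our main result is the following.

{\it Fix an integer $K\ge1$ and numbers $\varepsilon_1>0$ and $B_2>B_1>2\sqrt\zeta$. There are positive constants $c$, $T_o$ and $L_o$ such that, in both cases,
\begin{equation}
\frac{c\,T^2|\Omega|}{\omega}\le\overline{S}(\omega)\le\frac{|\Omega|^2}{2\omega}
\label{main}
\end{equation}
at every frequency $\omega=\nu e^{-B/T}$ with $B_1\le B\le B_2$, whenever $T<T_o$, $L>L_o$, $|\Omega|\le T^{-K}$ and $\varepsilon_1\le\varepsilon_o\le1$.}

The two bounds differ by at most a power of $T$, while the band is exponentially wide. So the slope $-\alpha$ of $\ln\overline S$ against $\ln\omega$, taken between the ends of the band, obeys
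\begin{equation}
|\alpha-1|\le\frac{T\,[(K+2)\ln(1/T)+C]}{B_2-B_1}.
\label{alpha}
\end{equation}
For the noise $S_n$ in the occupation of one site of $\Omega$ we will show that
\begin{equation}
\omega\overline{S}_n\ge cT^2,\qquad
\int_{B_1}^{B_2}\omega\overline{S}_n\,dB\le\frac{\pi T^2}{A}.
\label{occ}
\end{equation}
For this quantity the power $T^2$ is therefore exact.

We connect $X$ to the resistivity $\rho$ as in Ref.~\cite{Yu}. Mott's argument minimizes $2/(a\mathcal N^{1/3})+\varepsilon_o/T$, where $\mathcal N(\varepsilon_o)$ is the concentration of levels in the window. Linearizing about the mean gives $\delta\rho/\rho=-\delta X/(2Tg|\Omega|)$, where $g$ is the mean density of states at the optimal $\varepsilon_o$. This formula is our only input about transport.

Given $n_i$, the thermal distribution of $\varepsilon_i-\phi_i$ does not depend on $\phi_i$. Hence $g\le1/A$, and the mean of $\mathcal N$ is at most $2\varepsilon_o/A$. We will also see that the mean of $\mathcal N(1/2)$ exceeds a positive constant that depends only on $A$. In case II these two facts confine the optimal $\varepsilon_o$ to $[A\zeta^3/2,1]$, so (\ref{main}) applies to it. The factors of $T$ cancel and leave Hooge's law as a lower bound:
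\begin{equation}
\frac{\overline S_\rho(\omega)}{\rho^2}\ge\frac{cA^2}{4|\Omega|\,\omega}.
\label{hooge}
\end{equation}

We now give the proof. We first design an isolated pattern of sites, then embed it in the glass, and finally compute its noise. Positive constants $c$ and $C$ never depend on $T$, $L$, $\Omega$ or the disorder. The energy (\ref{H}) of the isolated pattern, measured from its ground state, is called $E(n)$, and its onsite energies are called $h_i$.

The building block is a cell of four sites at the corners of a square of side $d$, as in quantum dot automata \cite{Lent}. In case II we take $d=\lceil\zeta^{-1/2}\rceil$, and in case I any sufficiently large $d$. In both cases $d$ is large and
\[
E_s\equiv B-\zeta d>0.2/d .
\]
The two ground states of a cell have two electrons on a diagonal. The four other neutral states cost $(1-1/\sqrt2)/d$, and each is one hop of length $d$ away from both ground states. Charged states cost at least $(1-\sqrt2/4)/d$. Opposite onsite energies on the left and right sides do not affect the ground states. We use them to lower the cheapest neutral excitation to any chosen $\theta\in[0.1/d,0.2/d]$. Charged states then still cost more than $2\theta$.

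The {\it core} of the pattern is a planar array of cells at the points $b\mathbf m$, where $\mathbf m$ runs over a Young diagram. The spacing $b$ is taken large after $d$ and $B$ are fixed. Constants that multiply $1/d$ or $1/b$ below are independent of $d$, $b$ and the size of the array.

A configuration with no excited cell is a set of Ising variables $x$. Two cells separated by $b\mathbf m$ interact as quadrupoles, with energy $-Jxx'$, where
\[
J=\frac{J_o}{|\mathbf m|^5}\Big[12-105\frac{m_1^2m_2^2}{|\mathbf m|^4}+O\Big(\frac{d^2}{b^2}\Big)\Big],
\quad J_o=\frac{d^4}{4b^5}.
\]
Join each pair of cells by a path that runs down from the higher cell and then sideways. This path stays in the diagram, and it contains a broken nearest neighbor bond if the two cells disagree. The more distant pairs routed through any one bond have total coupling at most
\[
\tfrac12\sum_{|\mathbf m|>1}|m_1J|\le14.3\,J_o\frac{\sqrt2}{4}\sum_{|\mathbf m|>1}|\mathbf m|^{-4}<10.3J_o ,
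\]
since the last sum is $2.027$. This is less than the nearest neighbor coupling $12J_o$, and so $E(x)$ is at least $3J_o$ times the number of broken bonds.

Now let $n$ have $k$ excited cells, with total excitation energy $\Theta(n)\ge k\theta$. Let $x$ agree with $n$ on the other cells. Then
\begin{equation}
E(n)\ge E(x)+\Theta(n)-Ck/b,
\label{exc}
\end{equation}
with equality up to $C/b$ when $k=1$. Indeed, the quadrupole potentials are summable over the plane. The energy of the charges $n-x$ in different cells is bounded by Onsager's argument \cite{Onsager}: spread each charge over a sphere of radius $b/4$. This leaves the energy between cells unchanged and makes the total energy positive, while the terms within a cell become at most $C/b$. Thus the only ground states of the core are the uniform ones, $n^+$ and $n^-=-n^+$.

Call a path from $n^+$ to $n^-$ {\it standard} if it flips one cell at a time, through a neutral excited state. By (\ref{exc}), the least barrier of a standard path is $B_I+\theta+O(1/b)$, where $B_I$ is the barrier for single flips of the Ising variables. For one cell $B_I=0$. For a large square $B_I$ is arbitrarily large, because a half flipped square has a long domain wall. Adding a cell raises $B_I$ by at most $CJ_o$. So we can choose the diagram to have $B_I=E_s-0.15/d+O(J_o)$. The standard barrier then passes from below $E_s$ to above it as $\theta$ crosses its range.

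This variation traces a segment in the space of the $h_i$. Move the segment by much less than $J_o$, keeping $E(n^+)=E(n^-)$, so that it crosses distinct hyperplanes $E(n)=E_s$ one at a time. Two configurations can share a hyperplane only if they are $n$ and $-n$, and then their energies cross $E_s$ in opposite directions. Stop at a point where the barrier rises through $E_s$, and let $n^s$ be the configuration whose energy rises through $E_s$ there. Looking just before and just after this point, we find:

(i) Some standard path passes through $n^s$ and otherwise stays below $E_s$.

(ii) Every standard path that avoids $n^s$ goes above $E_s$.

Next we show that other moves open no cheaper route. In the glass the pattern will be surrounded by frozen sites. We set $\chi=1$ if any of them is disturbed, which will cost an energy of at least $0.3$, and $\chi=0$ otherwise. Every other unfrozen site will be at least $d$ away from a given core site.

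Consider a {\it step} $(n,\chi)\to(n',\chi')$ that alters $m$ core sites; in case I, $m\le2$. Its length is at least $\ell=d\lceil m/2\rceil$ if $\chi=\chi'=0$, and at least $\ell=\lceil m/2\rceil$ otherwise. Define its height to be
\begin{equation}
\max[E(n)+0.3\chi,\;E(n')+0.3\chi']+\zeta\ell .
\label{height}
\end{equation}
Call the step {\it special} if $\chi=\chi'=0$ and one end is $n^s$. Let $\mathcal A$ be the set of core configurations that can be reached from $n^+$ by nonspecial steps of height at most $B$. The values of $\chi$ in successive steps need not match.

We claim that $n^-\notin\mathcal A$. Suppose a sequence of such steps reached $n^-$, and let $x$ record the last ground state visited by each cell. When a step changes $x$ to $x'$, it changes at most $m$ of the Ising variables. So $x$ and $x'$ are joined by standard flips whose energy stays below $\min[E(x),E(x')]+\theta+Cm/b$. By (\ref{exc}), the height of the step exceeds this by more than $\zeta d$ in each of three situations:

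(a) $\chi$ or $\chi'$ is 1, since $0.3>2\theta+\zeta d$.

(b) $\chi=\chi'=0$ and $m\ge3$, since $\zeta d\ge5\theta$ in case II.

(c) $\chi=\chi'=0$, $m\le2$ and $\Theta(n)\ge2\theta$.

In each of them the standard flips stay below $E_s$. In the remaining situation $m\le2$, so a cell whose record changes must already be excited in $n$. As $\Theta(n)<2\theta$, it is neutral and is the only excited cell. Then $x\to n\to x'$ is itself a standard flip, with $E(n)\le E_s$ and $n\ne n^s$. Joining the pieces contradicts (ii), which proves the claim. There are finitely many steps, so every nonspecial step out of $\mathcal A$ has height above $B+2\gamma$, for some $\gamma\in(0,1/4)$.

We now shield the core. Represent an integer charge distribution by the Laurent polynomial $u=\sum_iu_iz^{\mathbf r_i}$ in $z=(z_1,z_2,z_3)$. The neutral distributions form the ideal $I$ generated by the $z_\mu-1$. The {\it order} of $u\ne0$ is that of its lowest nonvanishing multipole. It is finite, and it is at least $l$ if $u\in I^l$. Orders add under multiplication. This is because a homogeneous polynomial in $\nabla$ annihilates $1/r$ exactly when it is divisible by the irreducible polynomial $\nabla^2$. So the interaction of two nonzero neutral distributions at large separation $\mathbf y$ is led by a multipole whose order is the sum of theirs. In particular it is negative in the far part of some open cone.

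A {\it switch} is a pattern with exactly two ground states, joined by single hops of length at most $d$. Its {\it transfer} is the difference of these states. We claim that each class in $I^l/I^{l+1}$, $l\ge1$, contains transfers of switches with arbitrarily small barriers.

To see this, take switches with transfers $u$ and $u'$, and place the second at a distant $\mathbf y$ where the transfers attract. Small changes of the $h_i$ make the states with both or neither switch thrown the only ground states. The result is a switch with transfer $u+z^{\mathbf y}u'$, whose barrier exceeds the old ones by as little as we like. Hence the available classes form a group. For $l=1$, one electron shared by two sites a distance $d$ or $d-1$ apart along an axis is a switch with no barrier. The difference of these two classes is $z_\mu-1$. To pass from $l$ to $l+1$, join $u$ to $-u$, which gives the class $-\sum_\mu y_\mu(z_\mu-1)u$. The cone contains neighboring points $\mathbf y$, so subtraction gives $(z_\mu-1)u$. This proves the claim.

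If $n^--n^+\in I^l$, take a switch whose transfer is in the opposite class. Put it far away, at a point where its transfer is attracted by $n^--n^+$. Bias it so that it is thrown in $n^-$, is not thrown in $n^+$, and has a strict preference in $n^s$. Extend the three configurations by these preferred states. Now $n^--n^+\in I^{l+1}$. Repeat until its order is at least $l_o=8K+21$.

Then treat $n^s-n^+$ in the same way. As long as its order is below $l_o$, its interaction with a distant switch dominates that of $n^--n^+$ in an open cone. So the switch can be biased to be thrown in $n^s$ alone.

Each new switch is given a barrier and couplings that are small compared with all earlier energy margins. A small change of the $h_i$ on the core then restores the energies of the three states exactly. Along the path (i) we set the switches just before $n^s$ and reset them just after it.

Lastly we add a {\it sensor}, which we take as the origin. It is a distant empty site at which the potentials of $n^+$ and $n^-$ differ, and its own potential is compensated by the other $h_i$. Its onsite energy has two settings. In the first, its level is just below $\varepsilon_o$ in one of $n^\pm$ and just above in the other. In the second, it is just above $\varepsilon_o$ in both.

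The finished pattern $P$ has these properties:

(P1) Its only ground states are $n^\pm$. Also $E(n^s)=E_s$, and $n^s$ is the unique lowest configuration with its core.

(P2) A path of single hops of length at most $d$ joins $n^+$ to $n^-$ and stays below $E_s$ except at $n^s$.

(P3) $E(n)$ is at least the energy of the core minus $\gamma$.

(P4) $n^--n^+$ and $n^s-n^+$ have order at least $l_o$.

To embed $P$ we need a bound on the potential in the glass. It comes from a maximum principle for exponential moments; see Ref.~\cite{Thoma} for a related principle in the continuum Coulomb gas. Let $V=1/r$ with $V(0)=\frac{11}{2}-2\sqrt2\approx2.672$, and let $U_i=\sum_jV(i-j)n_j$.

The lattice Laplacian $\nabla^2V$ is $-10.029$ at the origin and zero at its neighbors. At the 12, 8, 6, 24 and 24 sites of types (110), (111), (200), (210) and (211), its magnitude is below $0.1936$, $0.1181$, $0.1222$, $0.0102$ and $0.0096$. For $r^2\ge8$ the Legendre expansion bounds it by $[\frac72+6/(r^2-1)]r^{-5}<4.36r^{-5}$. The lattice sum $\sum r^{-5}=10.378$ \cite{LJ} leaves less than $0.855$ for these sites. Altogether $\sum_{r\ne0}|\nabla^2V|<8.21$.

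Allow $n_i=0$ on a set $\Sigma$ of well separated sites, and put
\[
Z_i=U_i-\tfrac34\,1_\Sigma(i)-|\mathbf r_i-\mathbf r_{i_o}|^2/60 .
\]
The numbers above give $\nabla^2Z_i\ge-10$ at occupied sites and $\nabla^2Z_i\ge0.05$ at all other sites of the sample. Suppose that, throughout a ball of radius $r$ about $i_o$, an ensemble satisfies
\[
\langle e^{\beta U_i}1_{n_i=1/2}\rangle\le e^{\beta U_o},\quad
\langle e^{\beta U_i}\rangle\le e^{\beta[U_o+(r-1)^2/60]}.
\]
Then $G_i=\langle e^{\beta Z_i}\rangle$ is at most $e^{\beta U_o}$ on the boundary of the ball. At an interior maximum, convexity of the exponential gives
\[
0\ge T\,\nabla^2G_i\ge\langle e^{\beta Z_i}\nabla^2Z_i\rangle\ge0.05\,G_i-10.05\,e^{\beta U_o}.
\]
Therefore
\begin{equation}
T\ln\langle e^{\beta U_{i_o}}\rangle\le U_o+\tfrac34\,1_\Sigma(i_o)+T\ln201 .
\label{maxp}
\end{equation}
The same holds for $-U$, with occupied and empty sites exchanged.

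We can now state the embedding. Let $D$ be the ball of radius $R$ about the origin, and let $\sigma$ be the configuration outside it. Define $F(n_D)=-T\ln\sum_\sigma e^{-\beta H}$. Given a small $\eta>0$, there is an $R$ with the following property for large $L$ and small $T$. For any disorder outside $D$, there are onsite energies $|\phi_i^o|\le3.8$ in $D$ and a frozen configuration of $D\setminus P$ such that
\begin{align}
F(n_D)&\ge F_o+\min[E(n_P)+0.3\chi,\,B+1]-C\eta,\label{low}\\
F(n_D)&=F_o+E(n_P)+O(\eta)\quad\text{if }\chi=0.\label{eq}
\end{align}
Here $\chi=1$ if $D\setminus P$ departs from the frozen configuration. Equation (\ref{eq}) also holds when one $n_i$ in $P$ is formally shifted by $\pm1$. Constants that multiply $\eta$ depend only on $P$. The sensor setting affects only the sensor's own $\phi^o_i$.

To prove this, choose $r_1$ so that every configuration of $P$ has potential below $0.1$ beyond the radius $r_1$. Take a large integer $M$ that depends only on $P$ and $B$, and set
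\[
r_2=r_1+M^2/\eta,\qquad\lambda=\eta/(M+|P|+2)^2 .
\]
Add $2\lceil1.35/\lambda\rceil$ {\it ballast} sites. Place them so far apart that their couplings to one another and to the ball of radius $r_2$ sum to less than $\eta$. Their charge will put the glass in a state where its response to further charge is weak. Let $\Sigma$ consist of $P$ and the ballast, and let it lie within a radius $r_3$. The rest of $D$ is the {\it buffer}.

We use real test charges $t_i$ within $r_3$, with total $Q$ and $\sum|t_i|\le t_o=2(|\Sigma|+M)$. Let $\tilde U_i$ and $\tilde V$ be the averages of $U$ and $V$ over centered cubes of side $R_1\gg r_3t_o/\eta$. Finally take $R\gg R_1^2(t_o/\eta)^{1/2}$.

Consider an auxiliary system with $n=0$ on $\Sigma$, $\phi=0$ in $D$, and the extra energy $\sum t_i\tilde U_i$. The extra term shifts each onsite energy by less than $\eta$. Let $F_t(n_D)$ be its free energy and $\Phi(t)=\min_{n_D}F_t(n_D)$.

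Condition on a minimizing $n_D$. Then $\langle e^{\beta\varepsilon_i}1_{n_i=1/2}\rangle\le1$ at every site. Outside $D$ this average is the probability that $i$ is empty, and inside $D$ the bound follows from minimality. So the first hypothesis of (\ref{maxp}) holds with $U_o=V(0)/2+\eta$ in $D$, and with $A$ added elsewhere.

For the second hypothesis, $V$ is positive definite by Onsager's argument with spheres of radius $1/2$. The Cauchy--Schwarz inequality gives $U_i^2\le C(H+CL^3)$. Some configuration has $H\le0$, so the conditional probability of any configuration is at most $e^{-\beta H}$. It follows that $T\ln\langle e^{\pm\beta U_i}\rangle\le CL^{3/2}$. We may now use (\ref{maxp}) with $r=L/8$, which improves this bound to $A+3$ in $D$. Using it again with $r=R/2$ gives
\begin{equation}
|\langle U_i\rangle|\le1.34+\tfrac34\,1_\Sigma(i),\qquad r_i\le R/2 .
\label{pot}
\end{equation}

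The function $\Phi$ is concave, and the $\langle\tilde U_i\rangle$ form a supergradient. By (\ref{pot}) they are at most $1.35$ in magnitude and differ from one another by at most $Cr_3/R_1$. So $\Phi(t)$ is within $\eta$ of $\Phi(Q)$, its value when all the test charge is at the origin.

Let $q$ minimize $\Phi(Q)+\lambda Q^2/2$ on $|Q|\le t_o$. Then $|q|\le1.35/\lambda$ and
\begin{equation}
\Phi(Q)\ge\Phi(q)-\lambda q(Q-q)-\lambda(Q-q)^2/2 .
\label{flat}
\end{equation}
Let $n^*$ be a minimizing configuration for the test charge $q$, and let $\langle\cdot\rangle_*$ be its ensemble. By (\ref{flat}) the supergradient at $q$ is $\langle\tilde U_0\rangle_*=-\lambda q$. Put $\varepsilon^*_i=\langle\psi_i\rangle_*$. On $\Sigma$ we have $|\varepsilon_i^*|\le2.1$.

Now add the $t_i$ as real charges to an auxiliary configuration. With $\phi=0$ in $D$, this adds the energy $\sum t_i\psi_i+H_o(t)$, where $H_o(t)=\sum_{i>j}t_it_j/r_{ij}$. By cubic symmetry $V-\tilde V=O(R_1^4/r^5)$ for $r\gg R_1$. So $\psi_i-\tilde U_i$ depends only on $n_D$, up to an error $CR_1^4/R^2$. Let $\delta$ denote $|\delta|$ flipped buffer sites, which we call defects. Using $F_t\ge\Phi(t)$ and (\ref{flat}), we get
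\begin{align}
F(n^*+\delta+t)\ge{}&F_*+\sum t_i\varepsilon_i^*+H_o(t)+\sum\delta_j\psi_j[t]\nonumber\\
&-\lambda(Q-q)^2/2-C\eta(1+|\delta|),\label{master}
\end{align}
where $F_*=\Phi(q)+\lambda q^2$. In the other direction, Jensen's inequality in $\langle\cdot\rangle_*$ gives
\begin{equation}
F(n^*+t)\le F_*+\sum t_i\varepsilon_i^*+H_o(t)+C\eta .
\label{jensen}
\end{equation}

The frozen configuration is $n^*$ on the buffer, together with values $q_i=\pm\frac12$ on the ballast such that $|\sum q_i-q|\le1$. We choose
\[
\phi_i^o=\begin{cases}h_i-\varepsilon_i^*&\text{on }P,\\
-3.4\,q_i-\varepsilon_i^*&\text{on the ballast},\\
-6\,n_i^*&\text{on the buffer}.\end{cases}
\]
These cancel the $\varepsilon_i^*$ on $\Sigma$. They add a cost of $1.7$ for each flipped ballast site and $3$ for each defect. Equation (\ref{eq}) follows at once from (\ref{master}) and (\ref{jensen}).

For (\ref{low}), suppose that $k'$ ballast sites are flipped. For each $t$ used below, the term in $\lambda$ is at most $1.4k'+\eta$. So each such flip costs at least $0.3$. Let $k$ be the number of excited cells, and put $k_o=20d(B+2)$. There are three possibilities.

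First, let $k\le k_o$. Take $t=n_\Sigma$ in (\ref{master}). On the buffer $|\psi_j[t]|\le\frac12+C/d+Ck_o/b<1$. Each defect therefore costs more than 1, and (\ref{low}) follows.

Second, let there be more than $M$ defects. With the same $t$, $|\psi_j[t]|$ can exceed 1 only within $r_1$. The energy gained there is bounded independently of $M$. So $F\ge F_o+B+1$ if $M$ is large.

Third, let $k>k_o$ with at most $M$ defects. Draw a sphere whose radius is uniform in $[r_1,r_2]$. It separates two defects with probability at most $r_{ij}/(r_2-r_1)$. So for some radius the couplings between inner and outer defects sum to at most $\eta$. Include the inner defects in $t$. The outer ones have positive cost as before.

Each inner defect has $\delta_j\varepsilon_j^*\ge-\eta$, by the minimality of $n^*$ and Jensen's inequality. Repeat the proof of (\ref{exc}) with the inner defects included and spread over spheres of radius $1/2$. Each defect then loses 1 through its self energy. It loses at most $1+C/d$ because the charges $n-x$ of a nearby cell were spread out. It loses at most $\frac12+C/d$ in the potential of $x$ and of the sites of $P$ outside the core. These losses total less than 3. With (P3) we obtain $F-F_o\ge k\theta/2-1\ge B+1$. This completes the proof of (\ref{low}).

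We now fix $\eta$ far below all the energy margins of $P$ and estimate how often the pattern occurs. For each $j$ outside $D$, cut $[-A,A]$ into equal intervals of length between $r_j^{-4}$ and $2r_j^{-4}$. Condition on which interval contains each $\phi_j$, and carry out the embedding for the midpoints. The lengths sum to $C/R<\eta$, so (\ref{low}) and (\ref{eq}) hold throughout the intervals.

Let $p_+$, $p_-$ and $p_s$ be the distributions of $\sigma$ when $\chi=0$ and the pattern is in $n^+$, $n^-$ and $n^s$. They do not depend on the onsite energies in $D$. Under $p_+$ the odds that $j$ is occupied are $e^{-\beta(\phi_j-\phi_j')}$, where $\phi_j'$ does not depend on $\phi_j$. As in Wegner's estimate \cite{Wegner}, the chance that $|\phi_j-\phi_j'|<r_j^{-8}$ is at most $2r_j^{-4}$. So for at least half of the disorder, every $n_j$ departs from its likelier value $\hat n_j$ with thermal probability at most $\exp(-\beta r_j^{-8})$. We keep only such disorder.

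Each of $p_-$ and $p_s$ is proportional to $p_+e^{-\beta w}$, with its own $w=\sum_jw_j(n_j-\hat n_j)$. By (P4), $|w_j|\le Cr_j^{-l_o-1}$. If the nearest site with $n_j\ne\hat n_j$ is at distance $r$, then $|w|\le Cr^{2-l_o}\le r^{-8}/2$ for large $R$. Summing over that site gives
\begin{equation}
\langle|e^{-\beta w}-1|\rangle_+\le C\beta\sum_jr_j^{2-l_o}e^{-\beta r_j^{-8}/2}\le CT^{K+1}.
\label{dec}
\end{equation}
The three distributions thus agree to order $T^{K+1}$. No decay of correlations in the glass was needed.

The differences $F(n^-)-F(n^+)$ and $F(n^s)-F(n^+)$ are affine in the onsite energies of $D$, with independent gradients. Neither involves the sensor's onsite energy. At $\phi^o$ they are within $C\eta$ of $0$ and $E_s$. Hence, for either sensor setting, with probability at least $cT^2$ we have $\sum_D|\phi_i-\phi_i^o|\le C\eta$ and
\begin{align}
|F(n^-)-F(n^+)|&\le T,\nonumber\\
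|F(n^s)-F(n^+)-E_s|&\le T .
\label{tune}
\end{align}
We then call the pattern {\it active}. By (\ref{low}) and (P1), the probabilities $p^\pm$ of the states $n^\pm$ each exceed $1/5$. All other states of $D$ together have probability $O(e^{-c\beta})$. The state $n^s$ has probability of order $e^{-\beta E_s}$, and so does the set of all states with the same core.

Shifting $n_i$ by $\pm1$ in (\ref{eq}) gives, in either ground state,
\begin{equation}
\langle e^{\pm\beta(\varepsilon_i-\varepsilon_i^P)}\rangle\le e^{C\beta\eta},\qquad i\in P,
\label{conc}
\end{equation}
where $\varepsilon_i^P$ is the site energy in the isolated pattern. So $\varepsilon_i=\varepsilon_i^P+O(\eta)$, except with exponentially small probability. This does not require (\ref{tune}). Applied to one fixed case I pattern with $\varepsilon_o=1/4$, it gives the lower bound on $\mathcal N(1/2)$ that we used for (\ref{hooge}).

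It remains to find the noise. Let $\mathcal L$ be the generator of the dynamics, and let $dm(\tau^{-1})$ be the spectral measure of $X-\langle X\rangle$ for $-\mathcal L$. Then
\begin{equation}
S(\omega)=\int\frac{4\tau}{1+\omega^2\tau^2}\,dm .
\label{lor}
\end{equation}
This is at most $2\,{\rm Var}(X)/\omega$, which gives the upper bound in (\ref{main}).

Put $v=\omega(\omega-\mathcal L)^{-1}X$, so that $|v|\le T^{-K}$. Let $W=\Gamma\min[p(n),p(n')]$ be the equilibrium flux of a move, and let $\delta v$ be the change of $v$ in that move. Sums over moves count each pair $n,n'$ once. The spectral representation gives
\begin{equation}
\sum W(\delta v)^2=\int\frac{\omega^2\tau\,dm}{(1+\omega\tau)^2}\le\frac{\omega^2S(\omega)}{4}.
\label{dir}
\end{equation}
The terms on the left are positive, so different fluctuators cannot cancel. Let $\mathcal D_P$ be the sum of $W(\delta v)^2/N$ over the moves that alter $P$.

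For an active pattern, let $f=1$ if the core is in $\mathcal A$ and $f=0$ otherwise. The definition of $v$ implies
\begin{equation}
{\rm Cov}(f,X)={\rm Cov}(f,v)+\omega^{-1}\sum W\,\delta f\,\delta v .
\label{id}
\end{equation}
For any $Y$ with $|Y|\le T^{-K}$, Eq.~(\ref{dec}) gives
\begin{equation}
{\rm Cov}(f,Y)=p^+p^-\langle Y(n^+,\sigma)-Y(n^-,\sigma)\rangle_++O(T).
\label{cov}
\end{equation}
We estimate the three terms of (\ref{id}) in turn.

For $Y=X$, Eq.~(\ref{conc}) shows that the sensor contributes $\pm1+o(1)$ to the average in (\ref{cov}) in its first setting, and $o(1)$ in its second. The contribution of the other sites does not depend on the setting. So in at least one setting the average exceeds $1/3$ in magnitude. We keep that setting, and then $|{\rm Cov}(f,X)|\ge c$.

For $Y=v$ we follow the path (P2) at fixed $\sigma$. Discard the $\sigma$ for which the $w$ of $p_s$ exceeds $T$ in magnitude, or for which some site of $P$ has $|\varepsilon_i-\varepsilon_i^P|>C\eta$. By (\ref{dec}) and (\ref{conc}) these have probability $O(T^{K+1})$. For the others, $(n^s,\sigma)$ has probability at least $ce^{-\beta E_s}p_+(\sigma)$. The other states on the path are exponentially more probable than this, and the hops into and out of $n^s$ have $|\Delta|\ge c$. By (\ref{rates}), every hop on the path therefore has $W\ge c\,\omega\,p_+(\sigma)$. The Cauchy--Schwarz inequality gives
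\[
|{\rm Cov}(f,v)|\le C(\mathcal D_P/\omega)^{1/2}+CT .
\]

For the last term, a move that changes $f$ is either a special step or a step of height above $B+2\gamma$. By (\ref{rates}), the special steps have $\sum NW\le C\nu e^{-\beta(E_s+\zeta d)}=C\omega$. By (\ref{rates}), (\ref{low}) and (P3), the other steps contribute exponentially less. So this term is also at most $C(\mathcal D_P/\omega)^{1/2}$ in magnitude.

Equation (\ref{id}) now forces $\mathcal D_P\ge c\omega$, on a set of disorder of probability at least $cT^2$. The sensor may be put at any site of $\Omega$, and a move of $N$ electrons alters at most $2N|P|$ translates of $P$. Summing over the translates in (\ref{dir}) gives the lower bound in (\ref{main}). One pattern serves for a neighborhood of $(B,\varepsilon_o)$, after small changes of the $h_i$. By compactness the constants are uniform over the stated ranges.

For $X=n_i$ we put $i$ in the core, where the difference in (\ref{cov}) is $\pm1$. This gives the first half of (\ref{occ}). Also ${\rm Var}(n_i)=-T\,\partial\langle n_i\rangle/\partial\phi_i$, whose average over $\phi_i$ is at most $T/2A$. By (\ref{lor}), $\int_0^\infty S_n\,d\omega\le2\pi{\rm Var}(n_i)$. Since $|d\omega|=\omega\,dB/T$, this gives the second half.

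In summary, the lattice Coulomb glass contains shielded fluctuators that switch at any prescribed rate $\nu e^{-B/T}$ in the band, with a density of at least $cT^2$. One factor of $T$ makes the two states degenerate, and the other sets the barrier. These fluctuators escape the dipole gap, and they give $1/f$ noise in the density of states without the assumptions of Ref.~\cite{Yu}. Single electron hops sustain this noise for $\ln(\nu/\omega)$ up to any multiple of $1/T$, well past the point where trap noise saturates. In the strongly localized limit the noise survives simultaneous hops of any order.

The result has limits. It concerns the disorder average as $T\to0$, and it does not reach zero frequency at fixed $T$. The constant $c$ is very small because our patterns are elaborate, so we do not test the amplitude or the cutoff $\ln(\nu/\omega)\sim T^{-3}$ estimated in Ref.~\cite{Burin}. Equations (\ref{main})--(\ref{occ}) follow from the Hamiltonian and the rates alone, whereas (\ref{hooge}) also rests on the linearized Mott formula.

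\end{document}
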